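\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\W}{{\rm W}}
\newcommand{\KW}{{\rm KW}}
\newcommand{\HH}{{\rm H}}
\newcommand{\ef}{{\mathsf f}}
\newcommand{\es}{{\mathsf s}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{remark}
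\newtheorem{rema}[defi]{Remark}

\title{Push-forwards for Witt groups along non-proper morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the push-forward for coherent Witt groups from proper morphisms to real proper morphisms, which are only required to satisfy the valuative criterion for valuation rings with real residue field. The extension has a bounded power of $2$ as denominator. We show that this class of morphisms cannot be enlarged, even with rational coefficients. We also find the optimal denominator for the push-forward of a possibly singular $d$-dimensional scheme to a real base field: it is the $2$-part of $(4\lfloor d/4\rfloor)!$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Push-forwards in algebraic geometry are normally attached to proper morphisms. For Witt groups, they were constructed by Gille \cite{Gille03} for finite morphisms of affine schemes and by Nenashev \cite{Nenashev09} for projective morphisms of smooth varieties. Calm\`es and Hornbostel \cite[Theorem 4.4]{CH11} then associated a homomorphism
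$$f_*:\W^i(X,f^!K)\to \W^i(Y,K)$$
of coherent Witt groups with every proper morphism $f:X\to Y$ of separated noetherian $\bbZ[1/2]$-schemes and every dualizing complex $K$ on $Y$. Huang and Xie \cite{HX23} have since lifted this map to Grothendieck--Witt spectra, and Calm\`es, Harpaz and Nardin \cite{CHN24} have a version for perfect complexes in which $2$ need not be invertible. All these constructions assume properness. This article determines how far that assumption can be relaxed, and at what cost.

\medskip
Call a morphism of finite type \emph{real proper} if it satisfies the valuative criterion of properness for the valuation rings whose residue field can be ordered. Over $\bbR$, this says that $X(\bbR)\to Y(\bbR)$ is a proper map, so the affine sphere $\sum x_a^2=1$ is real proper over the point. Our first result (Theorem \ref{push_theo}) is a canonical push-forward
$$f_*:\W^i(X,f^!K)\to \W^i(Y,K)[1/2]$$
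along every real proper morphism, for the same schemes and dualizing complexes as in \cite{CH11}. Some multiple $2^rf_*$ lifts to a homomorphism with values in $\W^i(Y,K)$. If $f$ is proper, one can take $r=0$, and the lift is the map of Calm\`es and Hornbostel. The new push-forward is compatible with composition and flat base change, satisfies a projection formula, and is the only extension with these properties (Theorems \ref{properties_theo} and \ref{unique_theo}).

Our second result (Theorem \ref{converse_theo}) says that this is the whole range. Let $\Lambda$ be a nonzero commutative ring. Ask only for maps on Witt groups tensored with $\Lambda$, for $f$ and its base changes, which are local on the target and are retractions of the push-forwards along sections. Such maps exist if and only if $f$ is proper, or $f$ is real proper and $2$ is a unit of $\Lambda$.

The third result concerns the denominators. Let $X$ be real proper over a real field $k$ and of dimension at most $d$. It may be singular and need not be quasi-projective. Then
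$$(4\lfloor d/4\rfloor)!\cdot f_*(x)\ \text{ lies in the image of } \W(k)\to\W(k)[1/2]$$
for every $x\in\W^0(X,f^!k)$, and the power of $2$ in this factorial is optimal for every $d$ and every $k$ (Theorem \ref{field_theo} and Corollary \ref{sharp_coro}). The extremal example is a smooth affine variety of dimension $4n$ with real locus $\bbC\bbP^{2n}$, on which the unit form has a push-forward of signature
$$\pm\frac{1}{16^n}\binom{2n}{n}.$$
For an arbitrary target of finite type over $k$, we obtain the bound $2^{c+d}$, where $c$ is the $2$-cohomological dimension of $k(\sqrt{-1})$ (Theorem \ref{general_theo}). Over a real closed field this last bound is within a factor $2d+2$ of the optimum, whose exact value we do not determine.

\medskip
That Witt groups away from $2$ only see real points is an old principle. It goes back to Pfister for fields, and to Brumfiel \cite{Brumfiel84} and Karoubi, Schlichting and Weibel \cite{KSW16} for real varieties. Bachmann \cite{Bachmann18} gave it a motivic form, and Jin and Xie \cite{JX20} studied it for Gersten complexes of singular schemes. For smooth varieties with compact real locus, these comparisons already suggest integrating Witt classes topologically, and existence is indeed the easy part of what follows. We obtain it from a compactification without real points at infinity.

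The optimal denominator needs three further ingredients. One is a Chow lemma which is surjective on coherent Witt groups (Proposition \ref{chow_prop}). Another is the Adams operation $\psi^3$ of Bachmann and Hopkins \cite{BH20}. We play it against the filtration by dimension of support, as is classically done to bound the denominators of the Chern character; the numbers $9^j-1$ that arise also govern the computations of \cite{BH20}. The last is an interpolation argument, which computes the extremal example by Serre duality. The bound $2^{c+d}$ rests on the slice computation of R\"ondigs and {\O}stv{\ae}r \cite{RO16}.

\medskip
Section \ref{witt_sec} collects what we need about coherent Witt groups, and Section \ref{real_sec} characterizes real proper morphisms. The push-forward is defined in Section \ref{push_sec}. Its formal properties and the converse are in Section \ref{properties_sec}. Section \ref{den_sec} proves the upper bounds on denominators, and Section \ref{examples_sec} contains the example giving the lower bound. The facts from motivic homotopy theory, which are used only in Section \ref{den_sec}, are stated in an appendix.

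\section{Coherent Witt groups}\label{witt_sec}

Throughout, \emph{scheme} means separated noetherian $\bbZ[1/2]$-scheme. A field is \emph{real} if it admits an ordering, and a point of a scheme is \emph{real} if its residue field is real. Closed subsets carry their reduced structure unless another one is specified.

Dualizing complexes $K$ and the groups $\W^i(X,K)$ are those of \cite[Section 2]{CH11}. We write $\W^i_Z(X,K)$ for the groups with support in a closed subset $Z$, and omit $K$ when $X$ is regular and $K=\cO_X$. These groups are $4$-periodic in $i$ and are modules over the Witt ring $\W(X)$ of symmetric bundles. They do not change when $K$ is tensored with the square of a line bundle.

For $f$ of finite type, $f^!$ is the twisted inverse image of \cite[Theorems 4.8.1 and 4.8.3]{Lipman09}. It is right adjoint to ${\rm R}f_*$ if $f$ is proper and is the restriction if $f$ is an open immersion. It is compatible with composition and flat base change through canonical isomorphisms, which we leave implicit. It preserves dualizing complexes by \cite[Proposition 3.9 and Remark 4.3]{CH11}.

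\begin{theo}[Calm\`es--Hornbostel]\label{CH_theo}
A proper morphism $f:X\to Y$ induces homomorphisms $f_*:\W^i(X,f^!K)\to\W^i(Y,K)$. They respect composition and are $\W(Y)$-linear. They commute with base change along any flat morphism $g:Y'\to Y$ such that $g^*K$ is dualizing, in particular along open immersions.
\end{theo}
\begin{proof}
See \cite[Theorems 4.4, 5.3 and 5.5]{CH11}. Linearity is the projection formula \cite[Theorem 5.5.1]{CH09}, which applies to vector bundles by \cite[Lemma 5.6]{CH11}.
\end{proof}

We shall use that the Witt groups of a local ring $\cO_{X,t}$ are the colimits of those of the open neighbourhoods of $t$, the same being true of the bounded coherent derived categories.

\begin{theo}[Localization and d\'evissage]\label{loc_theo}
Let $\iota:Z\to X$ be a closed immersion with open complement $j:U\to X$. Then $\iota_*$ induces isomorphisms $\W^i(Z,\iota^!K)\simeq\W^i_Z(X,K)$, and there is a long exact sequence
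$$\cdots\to\W^i(Z,\iota^!K)\xrightarrow{\iota_*}\W^i(X,K)\xrightarrow{j^*}\W^i(U,j^*K)\to\W^{i+1}(Z,\iota^!K)\to\cdots$$
\end{theo}
\begin{proof}
The sequence with supports is Balmer's \cite{Balmer00}; see also \cite[Section 3]{BC09}. D\'evissage is due to Gille \cite{Gille07} when $K$ has finite injective dimension, which is automatic over a local ring. In general, one shows by noetherian induction on the closed subset $T\subset Z$ that $\W^*_T(Z,\iota^!K)\to\W^*_T(X,K)$ is bijective. For a generic point $t$ of $T$, the localization sequences compare these groups with those of the local rings at $t$, where Gille's theorem applies. The remaining terms are colimits of groups with support in closed subsets of $T$ not containing $t$, and the five lemma concludes.
\end{proof}

\begin{lemm}\label{zero_lemm}
Let $p:L\to B$ be a line bundle over a regular scheme, with zero section $s$. Then $s_*:\W^i(B,K)\to\W^i(L,p^!K)$ is zero.
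\end{lemm}
\begin{proof}
Since $y=s^*p^*y$, the projection formula \cite[Theorem 5.7]{CH11} identifies $s_*y$ with $s_*(1)\cdot p^*y$. The class $s_*(1)$ is that of a Koszul complex of length one, and it vanishes by \cite[Proposition 7.1 and Remark 7.5]{CH11}.
\end{proof}

\begin{prop}\label{torsion_prop}
If $Z$ has no real point, there is a power of $2$ which kills $\W^i(Z,K)$ for all $i$ and all $K$.
\end{prop}
\begin{proof}
By Theorem \ref{loc_theo} and induction on the number of affine open sets needed to cover $Z$, we may assume that $Z=\Spec A$. Then $-1=x_1^2+\dots+x_r^2$ for some $x_a\in A$, by \cite[Theorem 4.3.7]{BCR98}. We use the classical Clifford construction. Let $e_1,\dots,e_r$ be anticommuting skew-symmetric integer matrices of size $2^r$ with $e_a^2=-1$. The matrix $J=\sum x_ae_a$ is skew-symmetric and $J^2=1$. Its two eigenspaces are therefore complementary and totally isotropic for the standard form. Thus $2^r=0$ in $\W(Z)$.
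\end{proof}

\section{Real proper morphisms}\label{real_sec}

This section introduces the morphisms along which we shall push forward, and shows that they can be compactified without adding real points.

\begin{defi}
A morphism of finite type $f:X\to Y$ is \emph{real proper} if, for every valuation ring $V$ with real residue field and with fraction field $F$, every commutative square
\begin{equation}\label{square_eq}
\vcenter{\xymatrix{\Spec F\ar[r]\ar[d] & X\ar[d]^f\\ \Spec V\ar[r]\ar@{-->}[ur] & Y}}
\end{equation}
admits a lift. A \emph{compactification} of $f$ is a factorization $f=\bar f j$ with $j:X\to\bar X$ an open immersion and $\bar f$ proper. It is a \emph{real compactification} if its boundary $\bar X\setminus X$ has no real point.
\end{defi}

Real proper morphisms are clearly stable under composition and base change. Compactifications always exist, by Nagata's theorem \cite{Conrad07}.

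\begin{theo}\label{compact_theo}
For a morphism of finite type $f:X\to Y$, the following are equivalent.
\begin{enumerate}
\item The morphism $f$ is real proper.
\item The squares \eqref{square_eq} admit lifts when $V$ is a discrete valuation ring with real residue field.
\item The morphism $f$ has a real compactification.
\end{enumerate}
In (3), the scheme $\bar X$ can be chosen projective over any given compactification, and such that $X$ is dense in it.
\end{theo}
\begin{proof}
Under (3), a square \eqref{square_eq} lifts to $\bar X$. The closed point goes to a real point, hence into $X$, and (1) follows. Clearly (1) implies (2).

Assume (2), and let $X_0$ be a compactification. After a blow-up, its boundary is an effective Cartier divisor $Z_0$. Consider the projective morphisms $X_\alpha\to X_0$ which are isomorphisms over $X$ and in which $X$ is schematically dense. They form a cofiltered system, and the preimage $Z_\alpha$ of $Z_0$ is an effective Cartier divisor. We suppose that every $Z_\alpha$ has a real point and derive a contradiction.

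The real spectra of the $Z_\alpha$ are nonempty compact Hausdorff spaces for the constructible topology \cite[Section 7.1]{BCR98}, so their limit is nonempty. This gives compatible real points $z_\alpha\in Z_\alpha$. The colimit $A$ of the rings $\cO_{X_\alpha,z_\alpha}$ is local with real residue field. A local equation $g$ of $Z_0$ is neither a unit nor a zero divisor in $A$. Every finitely generated ideal of $A$ containing some $g^n$ is principal: it comes from a coherent ideal on some $X_\alpha$ containing $\cO(-nZ_\alpha)$, and the blow-up of that ideal belongs to the system.

We now use an argument familiar from rigid geometry \cite{FK18}. Put $\mathfrak p=\bigcap_ng^nA$. If $a\notin g^nA$, the principal ideal $(a,g^n)$ of the local ring $A$ is generated by $a$. Hence the elements outside $\mathfrak p$ are exactly the divisors of powers of $g$. They are stable under products, and of any two of them one divides the other, since they generate a principal ideal. So $A/\mathfrak p$ is a valuation ring in which every nonzero prime contains $g$. Localize it at the radical of $(g)$ and complete. The result is a complete valuation ring $V$ of rank one, in which $g$ is a nonzero nonunit. The residue field of $V$ is real, because it has a valuation with real residue field.

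Let $z\in Z_0$ be the image of the closed point of $\Spec V$. A power of the maximal ideal of $\cO_{X_0,z}$ maps into $gV$, so the map $\cO_{X_0,z}\to V$ extends to the completion. Its image $B$ is a complete noetherian local domain containing $\bbQ$. By Hironaka's theorem (see \cite{Temkin08}), $\Spec B$ has a resolution of singularities $S$, and $\Spec V$ lifts to $S$. The closed point goes to a real point $b\in S$ at which $g$ vanishes.

Let $O$ be the discrete valuation ring defined by the order of vanishing at $b$. Its residue field is purely transcendental over $\kappa(b)$, hence real. As $g$ is a nonzero nonunit of $O$, the morphism $\Spec O\to X_0$ sends the generic point into $X$ and the closed point into $Z_0$. Since $X_0$ is separated, this contradicts (2).
\end{proof}

The next statement is the usual link between properness and convex valuations in real geometry; compare \cite{Scheiderer94}. It only serves to interpret the definition.

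\begin{prop}
A morphism $f:X\to Y$ of schemes of finite type over $\bbR$ is real proper if and only if the map $X(\bbR)\to Y(\bbR)$ is proper.
\end{prop}
\begin{proof}
For a real compactification, $X(\bbR)=\bar X(\bbR)$ is proper over $Y(\bbR)$. Conversely, take a square \eqref{square_eq} without a lift, and extend it to a compactification $\bar X$. Let $T$ be a resolution of the closure in $\bar X$ of the image of $\Spec F$. As $\Spec V$ lifts to $T$, the preimage $D\subset T$ of the boundary has a real point, hence an $\bbR$-point by the Artin--Lang theorem. Since $T$ is smooth and $D$ is nowhere dense, this point is a limit of $\bbR$-points outside $D$. So $X(\bbR)$ is not closed in $\bar X(\bbR)$, and it is not proper over $Y(\bbR)$.
\end{proof}

\section{The push-forward}\label{push_sec}

With real compactifications at hand, the definition is short. An element of $\W^i(Y,K)[1/2]$ is called \emph{integral} if it comes from $\W^i(Y,K)$.

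\begin{theo}\label{push_theo}
Let $f:X\to Y$ be real proper and let $K$ be a dualizing complex on $Y$.
\begin{enumerate}
\item There is a unique homomorphism
$$f_*:\W^i(X,f^!K)[1/2]\to\W^i(Y,K)[1/2]$$
such that $f_*j^*=\bar f_*$ for every real compactification $f=\bar fj$.
\item Let $m$ be a power of $2$ killing the coherent Witt groups of the boundary of some real compactification. Then $mf_*(x)$ is integral for all $x\in\W^i(X,f^!K)$, and $m^2f_*$ is induced by a homomorphism $\W^i(X,f^!K)\to\W^i(Y,K)$.
\end{enumerate}
If $f$ is proper, one can take $m=1$, and the homomorphism in (2) is that of Theorem \ref{CH_theo}.
\end{theo}
\begin{proof}
A real compactification exists by Theorem \ref{compact_theo}, and $m$ exists by Proposition \ref{torsion_prop}. By Theorem \ref{loc_theo}, the kernel and cokernel of
$$j^*:\W^i(\bar X,\bar f^!K)\to\W^i(X,f^!K)$$
are killed by $m$. After inverting $2$, we must therefore set $f_*=\bar f_*(j^*)^{-1}$.

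Given two real compactifications $\bar X_1$ and $\bar X_2$, let $\bar X_3$ be the schematic closure of $X$ in $\bar X_1\times_Y\bar X_2$. The projections $\pi_a:\bar X_3\to\bar X_a$ are proper, and $\pi_a^{-1}(X)=X$ because graphs are closed. So $\bar X_3$ is a real compactification. Theorem \ref{CH_theo} gives $j_a^*\pi_{a*}=j_3^*$ and $\bar f_{a*}\pi_{a*}=\bar f_{3*}$. All three compactifications thus define the same map, which proves (1).

For (2), write $mx=j^*\bar x$. Then $mf_*(x)=\bar f_*(\bar x)$ is integral. The class $m\bar x$ depends only on $x$, and $x\mapsto\bar f_*(m\bar x)$ is the required homomorphism. For proper $f$, take $\bar X=X$.
\end{proof}

\begin{defi}
The \emph{denominator} $\den(f)$ of a real proper morphism $f$ is the least positive integer $m$ such that $mf_*(x)$ is integral for all $K$, all $i$ and all $x\in\W^i(X,f^!K)$. It is a power of $2$.
\end{defi}

\section{Properties}\label{properties_sec}

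We first check that the formalism of the proper case survives and determines the new push-forward. We then prove that no other morphism carries one.

\begin{theo}\label{properties_theo}
Let $f:X\to Y$ be real proper.
\begin{enumerate}
\item If $g:Y\to S$ is real proper, then $(gf)_*=g_*f_*$.
\item Let $g:Y'\to Y$ be flat, with $K$ and $g^*K$ dualizing, and let $f'$ and $g'$ be the base changes of $f$ and $g$. Then $g^*f_*=f'_*g'^*$ on $\W^i(X,f^!K)[1/2]$.
\item One has $f_*(f^*a\cdot x)=a\cdot f_*(x)$ for $a\in\W(Y)$.
\end{enumerate}
\end{theo}
\begin{proof}
Choose a real compactification $g=\bar gj$, with $j:Y\to\bar Y$. Then $j$ is real proper, hence so is $jf$. Choose a real compactification $h:\bar X\to\bar Y$ of $jf$. Then $\bar X$ is a real compactification of $gf$, and $h^{-1}(Y)$ is one of $f$. If $\bar x$ is the extension of $x$ to $\bar X$, base change along $j$ gives $f_*x=j^*h_*\bar x$. Hence $g_*f_*x=\bar g_*h_*\bar x=(gf)_*x$, which is (1).

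A base change of a real compactification is a real compactification, since the image of a real point is real. So (2) and (3) follow from Theorem \ref{CH_theo} applied to $\bar f$.
\end{proof}

\begin{theo}\label{unique_theo}
The maps of Theorem \ref{push_theo} (1) form the only family of homomorphisms, indexed by real proper morphisms, which agrees with that of Theorem \ref{CH_theo} on proper morphisms, respects composition, and commutes with restriction to open subschemes of the target.
\end{theo}
\begin{proof}
Let $f\mapsto f_\sharp$ be such a family and $f=\bar fj$ a real compactification. Restriction to $X$ gives $j^*j_\sharp={\rm id}$. Hence $j_\sharp=(j^*)^{-1}$ and $f_\sharp=\bar f_*j_\sharp=f_*$.
\end{proof}

For the converse, we impose as little as possible on a would-be push-forward.

\begin{defi}
Let $f:X\to Y$ be of finite type and let $\Lambda$ be a commutative ring. A \emph{transfer along $f$ with coefficients in $\Lambda$} consists of a homomorphism
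$$t:\W^0(X',f'^!K')\otimes\Lambda\to\W^0(Y',K')\otimes\Lambda$$
for every base change $f':X'\to Y'$ of $f$ and every dualizing complex $K'$ on $Y'$, such that
\begin{itemize}
\item[-] the maps $t$ commute with restriction to open subschemes of $Y'$;
\item[-] $t\circ s_*={\rm id}$ for every section $s$ of $f'$.
\end{itemize}
A section is a closed immersion, so $s_*$ is the map of Theorem \ref{CH_theo}.
\end{defi}

\begin{theo}\label{converse_theo}
Let $f$ be of finite type and let $\Lambda$ be a nonzero commutative ring.
\begin{enumerate}
\item If $2$ is a unit of $\Lambda$, a transfer along $f$ with coefficients in $\Lambda$ exists if and only if $f$ is real proper.
\item If $2$ is not a unit of $\Lambda$, it exists if and only if $f$ is proper.
\end{enumerate}
\end{theo}
\begin{proof}
The conditions are sufficient by Theorems \ref{properties_theo} and \ref{CH_theo}. Assume that a transfer exists. Consider a square \eqref{square_eq} without a lift, in which $V$ is any discrete valuation ring. Let $\pi$ be a uniformizer and $\kappa$ the residue field. We claim that $\W(\kappa)\otimes\Lambda=0$.

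Take $Y'=\Spec V$ and $K'=V$. The square gives an immersion $s:\Spec F\to X'$, which is a section over the generic point. It is a closed immersion. Indeed, another point in the closure of its image would have a local ring contained in $F$ and dominating $V$, hence equal to $V$, and this would give a lift. We can therefore form
$$t(s_*\langle\pi\rangle)\in\W(V)\otimes\Lambda .$$
By the two axioms, this class restricts to $\langle\pi\rangle$ in $\W(F)\otimes\Lambda$. The second residue map $\W(F)\to\W(\kappa)$ vanishes on $\W(V)$ and sends $\langle\pi\rangle$ to $1$. So $1=0$ in the ring $\W(\kappa)\otimes\Lambda$, as claimed.

The rank maps $\W(\kappa)\otimes\Lambda$ onto $\Lambda/2\Lambda$. In case (2), there is thus no such square, and $f$ is proper by the noetherian valuative criterion. If $\kappa$ is real, a signature maps $\W(\kappa)\otimes\Lambda$ onto $\Lambda$. In case (1), the field $\kappa$ is thus never real, and $f$ is real proper by Theorem \ref{compact_theo}.
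\end{proof}

\section{Denominators}\label{den_sec}

In this section $k$ is a real field and all schemes are of finite type over $k$. Over a field which is not real, all groups vanish after inverting $2$, and there is nothing to discuss.

\subsection{A Chow lemma}

The operations we need are defined on smooth schemes, and a general scheme need not embed in one. The next result removes this difficulty. Its proof starts from the usual Chow covers and joins them by projective cones, in which classes can be moved thanks to Lemma \ref{zero_lemm}.

\begin{prop}\label{chow_prop}
Let $X$ have dimension at most $d$. There is a proper morphism $g:X'\to X$, with $X'$ quasi-projective of dimension at most $d$, such that $g_*:\W^i(X',g^!K)\to\W^i(X,K)$ is surjective for all $i$ and all $K$.
\end{prop}
\begin{proof}
Every scheme over $X$ is equipped with the twisted inverse image of $K$, which we drop from the notation. We write $\bbP(V)$ for the space of lines in $V$.

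Chow's lemma and generic smoothness give closed subsets
$$X_{\rm red}=X_0\supset X_1\supset\dots\supset X_r=\emptyset,$$
locally closed subschemes $\tilde X_j\subset\bbP(V_j)$, and proper morphisms $\tilde X_j\to X_j$, such that $U_j=X_j\setminus X_{j+1}$ is smooth and $\tilde X_j\to X_j$ is an isomorphism over $U_j$. Let $\ell_j:U_j\to\bbP(V_j)$ be the inverse of this isomorphism. The graph of $\tilde X_j\to X$ is closed in $X\times\bbP(V_j)$. Let $\Gamma_j\subset X\times V_j$ be the union of its affine cone and $X\times0$; it is a closed subset. Put
$$E_j=V_0\oplus\dots\oplus V_{j-1},\qquad P_j=\bbP(k\oplus E_j),$$
and consider the closed subset
$$J_j=\{(x,[v_0:\dots:v_{j-1}])\in X\times\bbP(E_j)\ :\ (x,v_a)\in\Gamma_a\text{ for all }a\}$$
of $X\times P_j$. At a point of $J_j$, any nonzero $v_a$ determines $x$. So $J_j\to\bbP(E_j)$ is quasi-finite, and $J_j$ is quasi-projective by Zariski's main theorem.

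We construct closed subsets $A_j\subset J_j$ such that
\begin{itemize}
\item[(a)] $\dim A_j\le d$ and $\dim\bigl(A_j\cap(X_j\times P_j)\bigr)\le d-1$;
\item[(b)] the push-forward to $X$ from $B_j=A_j\cup(X_j\times P_j)$ is surjective.
\end{itemize}
Then $X'=A_r$ has the required properties. For $j=0$ take $A_0=\emptyset$, so that $B_0=X_{\rm red}$ and (b) holds by d\'evissage.

Suppose $A_j$ is constructed. Let $Q\subset U_j\times P_{j+1}$ be the closed subscheme of points $(x,[v:v_j])$ with $v\in k\oplus E_j$ and $v_j$ in the line $\ell_j(x)$. Let $\Sigma\simeq U_j$ be the locus $v=0$. The projection
$$Q\setminus\Sigma\to U_j\times P_j,\qquad (x,[v:v_j])\mapsto(x,[v])$$
is a line bundle, whose zero section is the inclusion of $U_j\times P_j$. Let $C$ be the union of $\Sigma$ and the preimage of $A_j\cap(U_j\times P_j)$. It is closed in $Q$ and contained in $J_{j+1}$, and its dimension is at most $d$ by (a). Set $A_{j+1}=A_j\cup\bar C$, where $\bar C$ is the closure in $X\times P_{j+1}$. The part of $\bar C$ over $X_{j+1}$ is $\bar C\setminus C$, so (a) holds for $j+1$.

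The subset $B=B_{j+1}\cup Q$ is closed in $X\times P_{j+1}$ and contains $B_j$. Its open subset $B\setminus B_{j+1}=Q\setminus C$ is a line bundle over the smooth scheme $(U_j\times P_j)\setminus A_j$, and meets $B_j$ in the zero section. By base change and Lemma \ref{zero_lemm}, the composite
$$\W^i(B_j)\to\W^i(B)\to\W^i(B\setminus B_{j+1})$$
is zero. By Theorem \ref{loc_theo}, the image of $\W^i(B_j)$ in $\W^i(B)$ lies in that of $\W^i(B_{j+1})$. Pushing forward to $X$ gives (b) for $j+1$.
\end{proof}

\subsection{Push-forward to the base field}

\begin{theo}\label{field_theo}
Let $f:X\to\Spec k$ be real proper, with $\dim X\le d$. Then $\den(f)$ divides $(4\lfloor d/4\rfloor)!$.
\end{theo}
\begin{proof}
Put $n=\lfloor d/4\rfloor$. The shifted Witt groups of $k$ vanish outside one class of degrees modulo $4$, so it is enough to consider $x\in\W^0(X,f^!k)$. By Proposition \ref{chow_prop} and Theorem \ref{properties_theo} (1), we may assume that $X$ is quasi-projective. Theorem \ref{compact_theo} then gives a projective real compactification $\bar X$, with boundary $Z$.

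Embed $\bar X$ in $P=\bbP^N$ with $N$ odd, so that $\omega_P$ is a square. The scheme $X$ is closed in $U=P\setminus Z$. D\'evissage identifies $\W^0(X,f^!k)$ with $\W^N_X(U)$, and $f_*$ with the zigzag
\begin{equation}\label{zigzag_eq}
\W^N_X(U)\longleftarrow\W^N_{\bar X}(P)\longrightarrow\W^N(P)\longrightarrow\W(k),
\end{equation}
whose first arrow is bijective after inverting $2$. The last arrow is the push-forward. It is bijective, with inverse the push-forward from a rational point; this is the case of projective space in \cite{BC12}.

Invert $3$, and let $\psi$ be the Adams operation of Theorem \ref{KW_theo}. It commutes with the first two arrows of \eqref{zigzag_eq}. In the sense of Proposition \ref{germ_prop}, the germ of a class of degree $N$ at a point $t$ of dimension $p$ lies in
$$\KW^{2p-N,\,p-N}(\kappa(t))[1/3].$$
By Theorem \ref{KW_theo}, this group vanishes unless $p=4j$, in which case $\psi$ acts on it by $9^{-j}$. The case $p=0$ shows that $\psi$ is the identity on classes supported at a rational point, hence on $\W^N(P)[1/3]$. Therefore
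\begin{equation}\label{invariance_eq}
f_*\psi=f_*\quad\text{on }\W^N_X(U)[1/6].
\end{equation}

Let $F_p\subset\W^N_X(U)[1/3]$ be the subgroup of classes coming from closed subsets of $X$ of dimension at most $p$. The description of the germs and Proposition \ref{germ_prop} give
$$F_p=F_{p-1}\ \text{ if }4\nmid p,\qquad (9^j\psi-1)F_{4j}\subset F_{4j-1}=F_{4j-4}.$$
In particular $x\in F_{4n}$, and $y=\prod_{j=1}^n(9^j\psi-1)x$ lies in $F_0$. A finite closed subset of $X$ is proper over $k$, so $f_*(y)$ comes from $\W(k)[1/3]$. By \eqref{invariance_eq},
$$f_*(y)=\prod_{j=1}^n(9^j-1)\cdot f_*(x).$$
Odd integers act bijectively on the cokernel of $\W(k)\to\W(k)[1/2]$. So the class of $f_*(x)$ in this cokernel is killed by the $2$-part of $\prod_j(9^j-1)$. Finally $v_2(9^j-1)=3+v_2(j)$, and $3n+v_2(n!)=v_2((4n)!)$.
\end{proof}

\subsection{Arbitrary targets}

We now make Proposition \ref{torsion_prop} effective. For the locally free Witt group of an $\bbR$-variety of dimension $e$ without real points, an exponent of roughly $2^{3e/2}$ is given in \cite{KSW16}.

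\begin{prop}\label{exponent_prop}
Assume that $\cd_2k(\sqrt{-1})\le c$. If $Z$ has no real point and $\dim Z\le e$, then $2^{c+e+1}$ kills $\W^i(Z,K)$ for all $i$ and all $K$.
\end{prop}
\begin{proof}
By Proposition \ref{chow_prop}, we may assume that $Z$ is quasi-projective, and then that it is connected. Up to a shift, $K$ is the tensor product of the twisted inverse image of $k$ with a line bundle $L$ \cite[Example 2.3]{CH11}. Use a very ample bundle of the form $L\otimes M^{\otimes2}$ to embed $Z$ as a closed subscheme of an open set $U\subset\bbP^N$, with $N$ even. Then $\omega_U|_Z$ equals $L$ up to a square, so d\'evissage identifies $\W^i(Z,K)$ with $\W^n_Z(U)=\KW^n_Z(U)$ for some $n$.

If $t\in Z$ has dimension $p$, then $\cd_2\kappa(t)(\sqrt{-1})\le c+p$. Since $\kappa(t)$ is not real, its absolute Galois group has no element of order $2$, and Serre's theorem \cite{Serre65} gives
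\begin{equation}\label{cd_eq}
\cd_2\kappa(t)\le c+p .
\end{equation}
With the notation of the appendix, put $A_q=(\ef_q\KW)^*_Z(U)$ and $S_q=(\es_q\KW)^*_Z(U)$. These graded groups fit into exact sequences
$$A_{q+1}\xrightarrow{\ \iota\ }A_q\longrightarrow S_q\xrightarrow{\ \partial\ }A_{q+1}\xrightarrow{\ \iota\ }A_q .$$
Let $G_q$ be the image of $A_q$ in $\KW^*_Z(U)$. The proposition follows from three assertions: $G_{N-e}$ is the whole group, $2G_q\subset G_{q+1}$, and $G_{N+c+1}=0$.

The first is a consequence of Proposition \ref{germ_prop} (2). For the second, Morel's relation $\eta(2+\eta[-1])=0$ (see \cite{Morel12}) shows that $2$ acts on $\KW$ as $-\eta[-1]$. On $\ef_q\KW$, the endomorphism $\eta[-1]$ factors through $\Gm\wedge\ef_q\KW$. This spectrum is $(q+1)$-effective, so its map to $\KW$ lifts to $\ef_{q+1}\KW$.

For the third assertion, we begin by showing that $G_q=0$ for large $q$. Since $\Gm\wedge\KW\simeq\KW$, the germs for $\ef_q\KW$ at a point $t$ of dimension $p$ lie in $(\ef_{q-N+p}\KW)^{*,0}(\kappa(t))$. By \eqref{cd_eq} and Lemma \ref{field_lemm}, the map $\ef_{q+1}\KW\to\ef_q\KW$ is zero on all groups of germs once $q\ge N+c$. In this range, each application of $\iota$ lowers the dimension of the support, by Proposition \ref{germ_prop} (1). So $\iota^{e+1}=0$ there, and $G_q=0$ for large $q$.

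It remains to see that $G_q=G_{q+1}$ for $q\ge N+c+1$. Multiplication by $\tau$ is a bijection $\HH^{*,w}(F,\bbZ/2)\to\HH^{*,w+1}(F,\bbZ/2)$ for any field $F\supset k$ with $w\ge\cd_2F$, by Theorem \ref{slice_theo} (1). Using \eqref{cd_eq} and applying Proposition \ref{germ_prop} (1) to the cone of $\tau$, we find that
$$\tau:\HH^{*,q}_Z(U,\bbZ/2)\to\HH^{*,q+1}_Z(U,\bbZ/2)$$
is bijective for $q\ge N+c$. By Theorem \ref{slice_theo} (2), the part of degree $n$ of $S_q$ is the finite sum
$$\bigoplus_{j\text{ even}}\HH^{n+q+j,\,q}_Z(U,\bbZ/2).$$
Filter it by the first degree of motivic cohomology. On the associated graded, $d_1$ is zero on the summands with $j\equiv0$ modulo $4$, and maps those with $j\equiv 2$ by $\tau$ to the summands of index $j-2$. For $q\ge N+c+1$, the complex $S_{q-1}\to S_q\to S_{q+1}$ is thus exact on the associated graded, hence exact.

Let $a\in A_q$ for such a $q$. Its image in $S_q$ is a $d_1$-cycle, so it equals $d_1s$ for some $s\in S_{q-1}$. Then $a-\partial s\in\iota A_{q+1}$, and $\partial s$ maps to zero in $G_q$ because $\iota\partial=0$. So $G_q=G_{q+1}$.
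\end{proof}

\begin{theo}\label{general_theo}
Assume that $\cd_2k(\sqrt{-1})\le c$. If $f:X\to Y$ is a real proper $k$-morphism and $\dim X\le d$, then $\den(f)$ divides $2^{c+d}$.
\end{theo}
\begin{proof}
Choose a real compactification in which $X$ is dense. Its boundary has dimension at most $d-1$. Apply Proposition \ref{exponent_prop} and Theorem \ref{push_theo} (2).
\end{proof}

\section{Examples}\label{examples_sec}

\subsection{Spheres and open immersions}

Over any base, the affine quadric $\sum x_a^2=1$ is real proper, because the quadric at infinity $\sum x_a^2=0$ has no real point. An open immersion is real proper as soon as its complement has no real point, as for $\Spec\bbZ[1/6]\to\Spec\bbZ[1/2]$. In contrast, $\bbA^1_\bbQ\to\Spec\bbQ$ is not real proper, so it has no transfer with coefficients in any nonzero ring.

\subsection{Complex projective spaces}

We now show that Theorem \ref{field_theo} cannot be improved. Let $k$ be a real field, $k'=k(\sqrt{-1})$, and $m=2n$ with $n\ge1$. Let $\bar X$ be the Weil restriction of $\bbP^m_{k'}$ to $k$. Thus $\bar X_{k'}=\bbP^m\times\bbP^m$, with coordinates $z_a$ and $w_a$, and the Galois involution $\sigma$ conjugates scalars and exchanges $z_a$ with $w_a$. The invariant polynomial $h=\sum z_aw_a$ defines a divisor $Z\subset\bar X$. At a real point we have $w=\bar z$ and $h=\sum z_a\bar z_a\neq0$. So $Z$ has no real point, and
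$$f:X=\bar X\setminus Z\to\Spec k$$
is real proper. The variety $X$ is smooth and affine of dimension $4n$. For $k=\bbR$, its real locus is $\bbC\bbP^{2n}$.

We have $\omega_{\bar X}\simeq\cO(-(m+1)Z)$, as one checks over $k'$. Fixing such an isomorphism trivializes $\omega_X$. Let $u\in\W^0(X,f^!k)=\W^{4n}(X,\omega_X)\simeq\W^0(X)$ be the class of the unit form.

\begin{prop}\label{example_prop}
At every ordering of $k$, the signature of $f_*(u)$ is $\pm16^{-n}\binom{2n}{n}$.
\end{prop}
\begin{proof}
By Theorem \ref{properties_theo} (2), we may assume that $k$ is real closed, so $\W(k)=\bbZ$. We shall place $2u$ in a family of classes whose push-forwards vary polynomially, and infinitely many of which extend to $\bar X$.

Let $\pi:\bar X_{k'}\to\bar X$ be the projection and put $\re=(1+\sigma)/2$. View local sections of $\cO(p,q)$ as rational functions of bidegree $(p,q)$ in $z$ and $w$. On $X$, the rank two bundle $\pi_*\cO(p,q)$ carries the nondegenerate symmetric form
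\begin{equation}\label{form_eq}
(v,v')\mapsto\re\bigl(v\,\sigma(v')\bigr)\,h^{-p-q}.
\end{equation}
Multiplication by $h$ is an isometry, so the class $t_a\in\W(X)$ of this form depends only on $a=p-q$. We have $t_0=2$. The map $v\otimes v'\mapsto(vv',\sigma(v)v')$, the identity $2\re(\alpha)\re(\beta)=\re(\alpha\beta)+\re(\sigma(\alpha)\beta)$, and the fact that $2$ is a square give $t_1t_a=t_{a+1}+t_{a-1}$. With $\varepsilon=t_1-2$, this reads
\begin{equation}\label{difference_eq}
t_{a+1}-2t_a+t_{a-1}=\varepsilon t_a .
\end{equation}

The form $t_1$ is positive definite at every ordering of every residue field of $X$. By Pfister's local-global principle, $\varepsilon$ is torsion in the Witt ring of each residue field. By Theorem \ref{loc_theo}, multiplication by $\varepsilon$ therefore lowers the dimension of the support of any class in $\W^*(X)\otimes\bbQ$, so it is nilpotent on this group. It follows from \eqref{difference_eq} that the function $P(a)=f_*(t_au)$ on $\bbZ$ has vanishing iterated differences of high order. Hence $P$ is a polynomial.

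Now take $p\ge0$ and $q=-p-m-1$, so that $a=2p+m+1$. The form \eqref{form_eq} extends to the nondegenerate form $\re(v\,\sigma(v'))$ on $\bar X$, with values in $\cO(-(m+1)Z)\simeq\omega_{\bar X}$. The only cohomology of $\pi_*\cO(p,q)$ is
$$\HH^0(\bbP^m_k,\cO(p))\otimes_k\HH^m(\bbP^m_k,\cO(q))\otimes_kk',$$
in the middle degree $m$. Up to sign, $P(a)$ is the signature of the form induced on this $k$-vector space by cup product and the trace.

The first two factors are dual to each other by Serre duality, and have dimension $r=\binom{p+m}{m}$. Using dual bases, write cohomology classes as $r\times r$ matrices $\xi$ over $k'$. Since $\sigma$ exchanges the two projective spaces, the form is
$$(\xi,\xi')\mapsto\re\Bigl(\lambda\sum_{\alpha,\beta}\xi_{\alpha\beta}\overline{\xi'_{\beta\alpha}}\Bigr)$$
for a constant $\lambda\in k'^\times$, which lies in $k$ because the form is symmetric. For $\lambda=1$, symmetric and skew-symmetric matrices are orthogonal, and the form is positive definite on the former and negative definite on the latter. These spaces have dimensions $r(r+1)$ and $r(r-1)$ over $k$. So $P(a)=\pm2r$.

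One of the two signs occurs for infinitely many $a$. Hence, as polynomials,
$$P(a)=\pm2\binom{(a+m-1)/2}{m}.$$
Evaluating at $a=0$, where $P(0)=2f_*(u)$, gives
$$f_*(u)=\pm\binom{n-1/2}{2n}=\pm\frac{(1\cdot3\cdots(2n-1))^2}{4^n\,(2n)!}=\pm\frac1{16^n}\binom{2n}{n}.$$
\end{proof}

Up to sign, this number is the $\hat A$-genus of $\bbC\bbP^{2n}$. The powers of $2$ in the denominators of $\hat A$-genera were studied by Atiyah and Hirzebruch \cite{AH59}, and this suggested the example.

\begin{coro}\label{sharp_coro}
For every real field $k$ and every $d\ge0$, the maximum of $\den(f)$, over all real proper $f:X\to\Spec k$ with $\dim X\le d$, is the $2$-part of $(4\lfloor d/4\rfloor)!$. It is attained by a smooth affine variety defined over $\bbQ$.
\end{coro}
\begin{proof}
The upper bound is Theorem \ref{field_theo}. Let $n=\lfloor d/4\rfloor$. For $n=0$ take a point. Otherwise, let $\alpha(n)$ be the sum of the binary digits of $n$. Then $v_2\binom{2n}{n}=\alpha(n)$ and $v_2((4n)!)=4n-\alpha(n)$, so Proposition \ref{example_prop} gives the lower bound.
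\end{proof}

\begin{rema}
In this example $f_*=\bar f_*j_*$ with $\bar f$ proper, so $\den(f)$ divides the denominator of the open immersion $j:X\to\bar X$. For general targets, there is thus no bound in terms of the relative dimension alone. Over a real closed field, the largest denominator of a real proper morphism with source of dimension at most $d$ lies between $2^{4n-\alpha(n)}$ and $2^d$, where $n=\lfloor d/4\rfloor$. Since $2^{\alpha(n)}\le n+1$, these bounds differ by a factor of at most $2d+2$. The factor is $2$ when $d\ge4$ is a power of $2$.
\end{rema}

\appendix

\section{The motivic spectrum of Witt groups}

Here are the results from motivic homotopy theory used in Section \ref{den_sec}. The field $k$ has characteristic zero. For a motivic spectrum $E$ over $k$, a smooth $k$-scheme $U$ and a closed subset $T\subset U$, we write $E^n_T(U)=E^{n,0}(U/(U\setminus T))$. For a finitely generated extension $F$ of $k$, the group $E^{a,b}(F)$ is the colimit over the smooth models of $F$. The dimension of a point is that of its closure.

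\begin{prop}\label{germ_prop}
Let $U$ be smooth of pure dimension $N$, let $T\subset U$ be closed of dimension at most $p$, and put $r=N-p$.
\begin{enumerate}
\item A class in $E^n_T(U)$ has a \emph{germ} in $E^{n-2r,-r}(\kappa(t))$ at each point $t\in T$ of dimension $p$, naturally in $E$. If all its germs vanish, the class comes from $E^n_{T'}(U)$ for a closed subset $T'\subset T$ of dimension at most $p-1$.
\item The suspension spectrum of $U/(U\setminus T)$ is $r$-effective.
\end{enumerate}
\end{prop}
\begin{proof}
Outside a closed subset $T'$ of dimension less than $p$, the scheme $T$ is smooth of pure codimension $r$ with trivial normal bundle. Fix a trivialization. By homotopy purity \cite{MV99}, $(U\setminus T')/(U\setminus T)$ is then $\Sigma^{2r,r}(T\setminus T')_+$. The associated long exact sequences give (1) in the colimit over $T'$, and the cofibre sequences give (2) by induction on $p$.
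\end{proof}

Let $\KW$ be the ring spectrum obtained from hermitian $K$-theory by inverting the Hopf element $\eta$.

\begin{theo}\label{KW_theo}
The spectrum $\KW$ has the following properties.
\begin{enumerate}
\item There are isomorphisms $\KW^n_T(U)\simeq\W^n_T(U)$, natural in the pair $(U,U\setminus T)$.
\item One has $\KW^{*,*}(F)=\W(F)[\eta^{\pm1},\beta^{\pm1}]$, with $\eta\in\KW^{-1,-1}$ and $\beta\in\KW^{-8,-4}$.
\item There is an endomorphism $\psi$ of $\KW[1/3]$ which acts on $\KW^{a,b}(F)[1/3]$ by $9^{(b-a)/4}$ when $4$ divides $b-a$. For other $(a,b)$, this group is zero.
\end{enumerate}
\end{theo}
\begin{proof}
For (1) and (2), see \cite{Hornbostel05} and \cite[Theorem 6.5]{Ananyevskiy16}. For (3), take the ring endomorphism $\psi^3$ of \cite[Section 3]{BH20}. It fixes $\eta$ and $\W(F)$, which come from the sphere spectrum. By \cite[(1.2)]{BH20}, it sends $\beta$ to $9\langle1,-1,1\rangle^2\beta$, which equals $9\beta$ in $\KW$.
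\end{proof}

We denote by $\ef_q$ and $\es_q$ the effective covers and the slices, and by $d_1$ the first differential $\es_q\to\Sigma\es_{q+1}$. They commute with essentially smooth base change, so results over a field $F$ apply to the groups $(\ef_q\KW)^{a,b}(F)$ defined above.

\begin{theo}\label{slice_theo}
Let $F$ be a finitely generated extension of $k$, and let $I(F)\subset\W(F)$ be the fundamental ideal.
\begin{enumerate}
\item For $w\ge0$, the motivic cohomology group $\HH^{a,w}(F,\bbZ/2)$ is the Galois cohomology group $\HH^a(F,\bbZ/2)$ if $a\le w$, and is zero otherwise. Multiplication by $\tau\in\HH^{0,1}$ is compatible with these identifications. Moreover $I^w(F)=0$ for $w>\cd_2F$.
\item One has $\es_q\KW\simeq\bigvee_{j\text{ even}}\Sigma^{q+j,q}\HH\bbZ/2$. The differential $d_1$ maps the summand of index $j$ to the summands of indices $j+2$, $j$ and $j-2$ by
$$\begin{cases}({\rm Sq}^3{\rm Sq}^1,\ {\rm Sq}^2,\ 0)&\text{if }j\equiv0\pmod4,\\
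({\rm Sq}^3{\rm Sq}^1,\ {\rm Sq}^2+\rho\,{\rm Sq}^1,\ \tau)&\text{if }j\equiv2\pmod4,\end{cases}$$
where $\rho\in\HH^{1,1}$ is the class of $-1$. All components other than $\tau$ strictly raise the first degree.
\item The slice filtration on $\KW^{n,0}(F)$, which is $\W(F)$ if $4\mid n$ and zero otherwise, is the filtration by powers of $I(F)$. The slice spectral sequence identifies its associated graded with the whole $E_2$-page.
\end{enumerate}
\end{theo}
\begin{proof}
Point (1) follows from the Milnor conjectures \cite{Voevodsky03,OVV07} and the Arason--Pfister theorem $\bigcap_wI^w(F)=0$. Points (2) and (3) are the main results of \cite{RO16}; see Theorem 4.28 and Section 6 there.
\end{proof}

\begin{lemm}\label{field_lemm}
If $w\ge\cd_2F$, the map $(\ef_{w+1}\KW)^{*,0}(F)\to(\ef_w\KW)^{*,0}(F)$ is zero.
\end{lemm}
\begin{proof}
Put $A_q=(\ef_q\KW)^{*,0}(F)$ and $S_q=(\es_q\KW)^{*,0}(F)$, with maps $\iota$ and $\partial$ as in the proof of Proposition \ref{exponent_prop}. By Theorem \ref{slice_theo} (3), every $d_1$-cycle in $S_q$ comes from $A_q$.

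Suppose that $a\in A_{q+1}$ satisfies $\iota^2a=0$. Then $\iota a=\partial s$ for some $s\in S_{q-1}$. The element $d_1s$ is the image of $\iota a$ in $S_q$, which is zero. So $s$ comes from $A_{q-1}$, and $\iota a=\partial s=0$. Thus $\iota$ is injective on $\iota A_{q+1}$ for every $q$. It follows that $\iota A_{w+1}$ injects into $A_0=\KW^{*,0}(F)$. Its image is $I^{w+1}(F)$ in degrees divisible by $4$ and zero in the others, and $I^{w+1}(F)=0$.
\end{proof}

\end{document}
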